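# Query Entailment beyond $\mathcal{SQ}$ without Tree Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two extensions of the description logic $\mathcal{SQ}$ with counting on transitive roles: $\mathcal{SOQ}$, which adds nominals, and $\mathcal{SIQ}^-$, which adds restricted inverse roles. Gogacz, Gutiérrez-Basulto, Ibáñez-García, Jung and Murlak proved that entailment of positive existential regular path queries is 2ExpTime-complete for both. We give a short, self-contained proof of the upper bound, with arbitrary ABoxes and numbers coded in binary. Counter-models are glued together from finite tiles, and their existence is decided by elimination.

## 1 Introduction

When incomplete data is queried in the presence of a description logic (DL) ontology, the basic problem is whether the query holds in all models. Algorithms for expressive DLs usually search for a tree-shaped counter-model. This fails if number restrictions may be applied to transitive roles, because an at-most restriction can then force different branches to meet. With unrestricted inverse roles, even satisfiability becomes undecidable [Kazakov et al., 2007].

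Nevertheless, entailment of positive existential regular path queries (PRPQs) is 2ExpTime-complete for $\mathcal{SQ}$ [Gutiérrez-Basulto et al., 2018; 2023], and Gogacz et al. [2019] extended this to $\mathcal{SOQ}$ and $\mathcal{SIQ}^-$. Theirs is the only proof of the extension known to us. It first bounds the size of the clusters of transitive roles in a counter-model. It then unravels the model into a canonical tree decomposition, a notion defined by eight conditions. Finally, it intersects a tree automaton for canonicity and the knowledge base with a tree automaton for the query. The cluster bound and the query automaton are imported from the work on $\mathcal{SQ}$.

Our aim is to prove the same theorem without clusters, canonical decompositions or tree automata. In Section 3 we build counter-models from *tiles*. At-most restrictions are protected by a single gluing condition: a tile may not add counted edges to elements marked as *frozen*. In Section 4 we show that a subtree of tiles can be replaced by the small query fragments it satisfies, without losing any match. This reduces entailment to a greatest fixed point computation. Apart from textbook facts, only the lower bound is quoted.

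Several ingredients are due to others. Closing a set under the successors counted by at-most restrictions, with an exponential bound on the result, comes from Gutiérrez-Basulto et al. [2018]. A cluster-free form of this closure, sticky TBoxes, and labellings that over-approximate partial matches appear in work on finite entailment [Gogacz et al., 2020]. Our single-role tiles, the fixed part around the nominals, and the four kinds of requests follow the unravelling of Gogacz et al. [2019]. Cutting path atoms at the border of a bag is an established technique [Jung et al., 2018; Gutiérrez-Basulto et al., 2018], and elimination goes back to Pratt [1979]. Our contribution is an arrangement of these ideas in which the remaining machinery is unnecessary.

## 2 Preliminaries

### 2.1 Description Logics

Every role name is either *transitive* or *non-transitive*. A *role* is a role name $r$ or its inverse $r^-$, which is transitive if $r$ is. Concepts are built from concept names with the Boolean connectives and the following constructors, where $k$ is written in binary.

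- In $\mathcal{SOQ}$: nominals $\{a\}$, and $(\leqslant k\; r\; C)$ for role names $r$.
- In $\mathcal{SIQ}^-$: $\exists s.C$ for all roles $s$, and $(\leqslant k\; s\; C)$ for all roles $s$ except inverses of transitive role names.

We use the usual abbreviations $(\geqslant k\; s\; C)$ and $\forall s.C$. A *knowledge base* (KB) $\mathcal K=(\mathcal T,\mathcal A)$ consists of a finite set $\mathcal T$ of concept inclusions (CIs) and a finite set $\mathcal A$ of assertions $A(a)$ and $r(a,b)$.

### 2.2 Interpretations

The semantics is standard [Baader et al., 2017]. Individual names in the input denote themselves, and a *model* of $\mathcal K$ must interpret transitive role names by transitive relations. The *type* of an element is the set of concept names and nominals it satisfies. We write $\mathcal I^*$ for the result of closing all transitive roles of $\mathcal I$ under transitivity. We write $\mathcal I[r,Y]$ for the interpretation induced by $\mathcal I$ on the set $Y$, with all role names except $r$ made empty.

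We may assume that all CIs have one of the forms

$$
\text{(a) } A_1\sqcap\dots\sqcap A_i\sqsubseteq B_1\sqcup\dots\sqcup B_j,\qquad
\text{(b) } A\sqsubseteq(\geqslant k\; s\; B),
$$
$$
\text{(c) } A\sqsubseteq(\leqslant k\; s\; B),\qquad
\text{(d) } A\sqsubseteq\forall r.A .
$$

Here (a) uses concept names and nominals, with $i,j\ge0$, and (b)–(d) use concept names. In (c), $s$ is not the inverse of a transitive role name. We may also assume that $\mathcal T$ is *sticky*: if it contains $A\sqsubseteq(\leqslant k\; r\; B)$ with $r$ transitive, then it contains $A\sqsubseteq\forall r.A$.

To achieve this in polynomial time, introduce fresh names for subconcepts and their negations, rewriting $A\sqsubseteq\forall r^-.B$ as $\neg B\sqsubseteq(\leqslant 0\; r\; A)$. Then replace each $A\sqsubseteq(\leqslant k\; r\; B)$ with $r$ transitive by
$$A\sqsubseteq A',\qquad A'\sqsubseteq(\leqslant k\; r\; B),\qquad A'\sqsubseteq\forall r.A',$$
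where $A'$ is fresh. By transitivity, a model of the old CI satisfies the new ones when $A'$ is interpreted as $(\leqslant k\; r\; B)$.

Beyond this normal form, we use just one property of the two logics: *if $\mathcal K$ contains a nominal, then it contains no inverse role.*

### 2.3 Ontology-mediated Query Entailment

A *PRPQ* is a sentence $\varphi=\exists\mathbf x\,\psi$, where $\psi$ is built with $\wedge$ and $\vee$ from atoms $\mathcal E(t,t')$. The terms $t,t'$ are variables or individual names. The regular expression $\mathcal E$ uses roles and tests $A?$ as letters and denotes a binary relation in the usual way, with $A?$ denoting the identity on $A$. We write $\mathcal K\models\varphi$ if all models of $\mathcal K$ satisfy $\varphi$. PRPQs are preserved by homomorphisms that fix the individual names.

We replace every transitive role $s$ in $\varphi$ by $s\circ s^*$. This does not affect entailment, and it ensures that $\mathcal J\models\varphi$ iff $\mathcal J^*\models\varphi$, for every interpretation $\mathcal J$.

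Fix $\mathcal K$ and $\varphi$ prepared in this way, and ignore all names that occur in neither. Let $\mathsf{ind}$ be the set of their individual names, and $\mathsf{nom}\subseteq\mathsf{ind}$ the set of those used in nominals. Let $n\geq2$ be the total size of $\mathcal K$ and $\varphi$, so that the numbers in $\mathcal T$ add up to less than $2^n$. Put $L=2^{n^2}$ and $N=L^4$.

## 3 Tree-like Counter-Models from Tiles

At-least restrictions stay true when edges are added, so each needs to be satisfied in just one piece of a model. Everything else will be required of all pieces. Call an interpretation *admissible* if its domain contains $\mathsf{nom}$, its transitive roles are transitive relations, and it satisfies the CIs of forms (a), (c) and (d).

Suppose that $A\sqsubseteq(\leqslant k\; s\; B)$ is in $\mathcal T$ with $s\in\{r,r^-\}$, and that $x\in A^{\mathcal I}$, $y\in B^{\mathcal I}$ and $(x,y)\in s^{\mathcal I}$. Then we call $y$ a *critical $r$-neighbour* of $x$, and we call the corresponding $r$-edge *critical for $x$*. In an admissible interpretation, each element has fewer than $2^n$ critical $r$-neighbours.

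For transitive $r$, a set is *closed* if it contains the critical $r$-neighbours of its members, and $\mathsf{cl}^{\mathcal I}_r(Y)$ is the least closed superset of $Y$. For non-transitive $r$, we put $\mathsf{cl}^{\mathcal I}_r(Y)=Y$.

**Lemma 1.** *If $\mathcal I$ is admissible, then $|\mathsf{cl}^{\mathcal I}_r(Y)|\le L\cdot|Y|$.*

*Proof.* Let $r$ be transitive. Consider a shortest chain $d_0,\dots,d_m$ from $Y$ to a given element of the closure, where each $d_i$ is a critical $r$-neighbour of $d_{i-1}$. If steps $i<j$ were due to the same CI, then by transitivity $d_j$ would be a critical $r$-neighbour of $d_{i-1}$, giving a shorter chain. Hence $m\le n$. The number of such chains from a given $d_0$ is at most $\sum_{m\le n}(2^n-1)^m\le L$. ∎

**Definition 1.** A *request* is a tuple $(r,\mathcal X,D,F)$, where $r$ is a role name, $\mathcal X$ is a finite interpretation with $r$-edges only, and $D,F\subseteq\Delta^{\mathcal X}$. The elements of $D$ are *centres*, and those of $F$ are *frozen*. A *tile* for this request, also called an *$r$-tile*, is an admissible interpretation $\mathcal B$ with at most $N$ elements and $r$-edges only, such that:

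- **(T1)** $\mathcal B$ contains the elements of $\mathcal X$, with the same types, and the edges of $\mathcal X$;
- **(T2)** in $\mathcal B$, all centres satisfy the CIs of form (b) over $r$ and $r^-$;
- **(T3)** every edge of $\mathcal B$ that is critical for a frozen element is an edge of $\mathcal X$.

The elements of $\mathcal B$ outside $\mathcal X$ are *new*.

A *core* is an admissible interpretation $\mathcal M$ that satisfies $\mathcal A$ and has a domain $M\supseteq\mathsf{ind}$ of size at most $N$. Put $M_r=\mathsf{cl}^{\mathcal M}_r(\mathsf{nom})$. The core *raises* one request for each role name $r$:

- **(R0)** $(r,\ \mathcal M[r,M],\ M,\ F)$, where $F=M_r$ if $r$ is transitive and $F=\emptyset$ otherwise.

Given the core, an $r'$-tile $\mathcal B$ raises one request for each of its new elements $e$ and each role name $r$:

- **(R1)** If $r\ne r'$: the request $(r,\mathcal X,\{e\},M_r)$, where $\mathcal X$ is $\mathcal M[r,M_r]$ together with $e$ as an isolated element, of the same type as in $\mathcal B$.
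- **(R2)** If $r=r'$ is transitive: the request $(r,\mathcal B[r,Z],\{e\},Z)$, where $Z=\mathsf{cl}^{\mathcal B}_r(\mathsf{nom}\cup\{e\})$.
- **(R3)** If $r=r'$ is non-transitive: the request $(r,\mathcal B[r,Z],\{e\},Z\setminus\{e\})$, where $Z$ consists of $\mathsf{nom}$, $e$, and the critical $r$-neighbours of $e$ in $\mathcal B$.

**Definition 2.** A *tiling* is a tree with a core at the root, in which each node has one child for each request it raises, and this child is a tile for that request. New elements lie outside $M$, and no element is new at two nodes. The *union* of a tiling is the union of its core and all its tiles.

**Theorem 1.** *$\mathcal K\not\models\varphi$ iff the union of some tiling does not satisfy $\varphi$.*

*Proof.* **(⇐)** Let $\mathcal J$ be the union of a tiling. It suffices to show that $\mathcal J^*\models\mathcal K$.

By (T1), an element has the same type wherever it occurs, and every $r$-edge of $\mathcal J$, including those of the core, lies in an $r$-tile. For each element $x$ and role name $r$, exactly one $r$-tile has $x$ as a centre. Call it the *$r$-home* of $x$.

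The interpretation $\mathcal J^*$ satisfies $\mathcal A$ because the core does. It satisfies (a), which concerns types only, and (d), which holds along every edge of $\mathcal J$. It satisfies (b) by (T2) in the homes. Since homes are admissible, (c) follows once we show that

> every $r$-edge of $\mathcal J^*$ that is critical for $x$ lies in the $r$-home of $x$.

*Non-transitive $r$.* The edge lies in some $r$-tile $\mathcal B$, and we use induction on the depth of $\mathcal B$. If $x$ is a centre of $\mathcal B$, there is nothing to prove. If $x$ is new in $\mathcal B$, then (R3) passes the edge to the home of $x$. Otherwise $x$ is frozen, and by (T3) the edge comes from the request. In case (R3) it lies in the parent tile, and the induction hypothesis applies. In case (R1) it lies in $\mathcal M$, hence in the tile for (R0), which is the home of $x\in M$.

*Transitive $r$.* We first show that all $r$-tiles containing $x$ have the same edges critical for $x$. In (R2), the set $Z$ is closed in the parent and frozen in the child. By (T1) and (T3), its members have the same critical edges in both. So we can move upwards from any $r$-tile containing $x$, keeping these edges unchanged, until $x$ is new or the request is of kind (R0) or (R1).

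- If $x\in M_r$, then $x$ is frozen in the tile reached. As $M_r$ is closed in $\mathcal M$, the critical edges of $x$ there are its critical $r$-edges in $\mathcal M$.
- If $x\notin M_r$, we always reach the same tile: the $r$-tile in which $x$ is new, if there is one, and the $r$-home of $x$ otherwise.

Now let the edge $(x,y)$ of $\mathcal J^*$ be critical for $x$ due to $A\sqsubseteq(\leqslant k\; r\; B)$. Take an $r$-path $x=x_0,\dots,x_m=y$ in $\mathcal J$ with $m\geq1$. By stickiness, all $x_i$ satisfy $A$. We show for $i=m-1,\dots,0$ that $(x_i,y)$ is an edge of every $r$-tile containing $x_i$. Such an edge is critical for $x_i$, so it is enough to find it in one $r$-tile. For $i=m-1$ this is clear. For smaller $i$, take an $r$-tile containing the edge $(x_i,x_{i+1})$. It contains $(x_{i+1},y)$ by induction, and hence $(x_i,y)$ by transitivity. The case $i=0$ gives the claim.

**(⇒)** Let $\mathcal I$ be a model of $\mathcal K$ with $\mathcal I\not\models\varphi$. We build a tiling top-down, along with a map $h$ into $\mathcal I$ that preserves types and edges and fixes $\mathsf{ind}$. The union of this tiling then cannot satisfy $\varphi$.

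The core is induced by $\mathcal I$ on $M=\mathsf{ind}\cup\bigcup_r\mathsf{cl}^{\mathcal I}_r(\mathsf{nom})$, with an arbitrary element added if this set is empty. Thus $M_r=\mathsf{cl}^{\mathcal I}_r(\mathsf{nom})$, and $|M|\le n+n^2L\le L^2$ by Lemma 1. On $M$, the map $h$ is the identity.

Let $(r,\mathcal X,D,F)$ be a request that has been raised. Its domain has at most $L^2$ elements, by Lemma 1 and the bound on critical neighbours. For each $d\in D$, choose fewer than $2^n$ elements of $\mathcal I$ that witness, at $h(d)$, the CIs of form (b) over $r$ and $r^-$. Let $W$ be the set of all chosen elements, and put
$$Y=\mathsf{cl}^{\mathcal I}_r\big(h(\Delta^{\mathcal X})\cup W\big).$$

To form $\mathcal B$, extend $\mathcal X$ by a new copy of each $y\in Y\setminus h(\Delta^{\mathcal X})$. The copy has the type of $y$ and is mapped to $y$ by $h$. No nominal is copied, since $\mathsf{nom}\subseteq\Delta^{\mathcal X}$. There are at most $L^2+2^nL^3\le N$ elements in total.

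Call a pair $(x,y)$ of elements of $\mathcal B$ a *candidate* if $(h(x),h(y))\in r^{\mathcal I}$. All edges of $\mathcal X$ are candidates. It remains to add suitable candidates as edges and to check admissibility, (T2) and (T3).

*Non-transitive $r$.* Add all candidates that start in a centre. If $\mathsf{nom}=\emptyset$, also add all that end in a centre. This gives (T2), since inverse roles occur only if $\mathsf{nom}=\emptyset$.

The map $h$ is injective on $\mathcal X$, and therefore on $\mathcal B$. This is clear for (R0), holds for (R1) because $h(e)\notin\mathsf{nom}=M_r$, and is inherited from the parent for (R3). Hence $\mathcal B$ is admissible, as $\mathcal I$ is.

For (T3), note that no centre is frozen. If $\mathsf{nom}\ne\emptyset$, there are no inverse roles, so an added edge can be critical only for its source, which is a centre. If $\mathsf{nom}=\emptyset$, a frozen element $x$ can exist only in case (R3). It is then adjacent in the parent tile to the present centre $e$. As $e$ was new there, $x$ was a centre there. So all candidates between $x$ and $e$ are already in $\mathcal X$, and no edge is added at $x$.

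*Transitive $r$.* In case (R1) it may happen that $h(e)\in M_r$, so that $\mathcal X$ contains both $e$ and $h(e)$. We then call $e$ the *twin* of this tile. This requires $\mathsf{nom}\neq\emptyset$, so a twin never needs predecessors as witnesses. Add all candidates that do not end in the twin. A twin is isolated in $\mathcal X$, so no edge of $\mathcal B$ enters it. We claim:

1. $h$ is an isomorphism from $\mathcal B$ without the twin onto $\mathcal I[r,Y]$;
2. $h(F)$ is closed in $\mathcal I$, and all candidates within $F$ are edges of $\mathcal X$.

For (R0) and (R1) both statements are immediate, because $h$ is the identity on $M$ and $F=M_r$. For (R2), the set $Z$ omits the twin of the parent tile, since that twin is neither new nor a nominal and no edge enters it. By statement 1 for the parent, $h$ is therefore injective on $Z$, and $\mathcal X$ contains all candidates within $Z$. Moreover, $h(Z)$ is closed within the parent's set $Y$, which is itself closed in $\mathcal I$. Both statements follow.

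By statement 1, $\mathcal B$ without the twin is admissible. Adding the twin preserves this, because it has no predecessors and has the same type and successors as the element $h(e)\in M_r$. Every chosen witness has a preimage other than the twin, which gives (T2). Finally, let $(x,y)$ be critical for $x\in F$. Then $h(y)\in h(F)$ by statement 2. As $y$ is not the twin, $y\in F$ by statement 1. So $(x,y)$ is an edge of $\mathcal X$ by statement 2, which proves (T3). ∎

## 4 PRPQ Entailment by Elimination

It remains to decide whether the union of some tiling falsifies $\varphi$. We first turn the atoms of $\varphi$ into reachability statements.

For each atom $\mathcal E(t,t')$, take a linear-size word automaton for $\mathcal E$ with $\varepsilon$-transitions, one initial state $p_{\mathcal E}$, and one final state $q_{\mathcal E}\ne p_{\mathcal E}$. Let $Q$ be the disjoint union of the state sets. By a *graph* we mean a set of edges $(d,p)\to(e,q)$ with $p,q\in Q$, and we call $d$ and $e$ *elements* of the graph. All paths below are non-empty.

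The graph $G(\mathcal I)$ of an interpretation $\mathcal I$ has an edge $(d,p)\to(e,q)$ whenever there is a transition from $p$ to $q$ whose label $\sigma$ satisfies $(d,e)\in\sigma^{\mathcal I}$. Here $\varepsilon$ denotes the identity. Thus $\mathcal E(d,e)$ holds in $\mathcal I$ iff $G(\mathcal I)$ has a path from $(d,p_{\mathcal E})$ to $(e,q_{\mathcal E})$. If $\mathcal J$ is the union of a tiling, then $G(\mathcal J)$ is the union of the graphs of the core and the tiles.

Let $\ell$ be twice the number of atoms of $\varphi$. Fix $\ell$ variables, including all those that occur in these atoms.

**Definition 3.** A *pattern over* a set $P$ is a non-empty graph whose elements are variables or members of $P$, with at most $\ell$ edges and at most $\ell$ occurrences of variables in total. It *holds* in a graph $G$ if, under some assignment of elements to its variables, $G$ has a path from the source to the target of each of its edges. The set of patterns over $P$ that hold in $G$ is denoted by $\mathsf{pat}_P(G)$.

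Read each atom $\mathcal E(t,t')$ as the edge $(t,p_{\mathcal E})\to(t',q_{\mathcal E})$. The disjunctive normal form of $\varphi$ then becomes a set $\Phi$ of patterns over $\mathsf{ind}$, and $\mathcal I\models\varphi$ iff some member of $\Phi$ holds in $G(\mathcal I)$.

For a set $S$ of patterns, let $[S]$ be the graph obtained by replacing the variables of each pattern with fresh elements of its own and taking the union. The next lemma says that $[S]$ can stand in for any graph whose patterns all belong to $S$.

**Lemma 2.** *Let $G,H$ be graphs and $P,P'$ sets, such that the elements of $H$ outside $P$ occur neither in $G$ nor in $P'$. If $\mathsf{pat}_P(H)\subseteq S$, then*
$$\mathsf{pat}_{P'}(G\cup H)\subseteq\mathsf{pat}_{P'}(G\cup[S]).$$

*Proof.* Call the elements of $H$ outside $P$ *private*. Let a pattern $\gamma$ over $P'$ hold in $G\cup H$ under an assignment $\pi$. Choose a witnessing path for each edge of $\gamma$, and cut it at every vertex whose element is not private. Each piece is a single edge of $G$, or a path in $H$ each of whose ends has its element private or in $P$.

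A piece in $H$ with both ends in $P$ witnesses a pattern with one edge and no variables. This pattern belongs to $S$, so the ends of the piece are joined by an edge of $[S]$.

Every remaining piece has a private end. A private end is an end of the whole path, so it corresponds to an occurrence in $\gamma$ of a variable $x$ with $\pi(x)$ private. For each such piece, form the edge joining its ends, writing the corresponding variable in place of each private element. Every one of these edges uses an occurrence of a variable in $\gamma$, and no occurrence is used twice. So these edges, if there are any, form a pattern $\gamma'$ over $P$. It holds in $H$, and hence $\gamma'\in S$.

Reassign the variables with private values to their copies in the copy of $\gamma'$ in $[S]$. Each piece is now replaced by an edge of $G\cup[S]$, and consecutive edges still meet. So $\gamma$ holds in $G\cup[S]$. ∎

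Fix a core $\mathcal M$. For uniformity, regard it as the only tile for a dummy request $\rho_0$ with empty domain. For a request $\rho$, let $P_\rho$ be the union of its domain and $M$. We consider requests with at most $N+1$ elements, which covers all that can be raised, and tiles whose new elements lie outside $M$.

**Definition 4.** A *position* is a pair $(\rho,S)$ of a request $\rho$ and a set $S$ of patterns over $P_\rho$. A *move* from $(\rho,S)$ consists of a tile $\mathcal B$ for $\rho$ and positions $(\rho_1,S_1),\dots,(\rho_m,S_m)$, one for each request raised by $\mathcal B$, such that
$$\mathsf{pat}_{P_\rho}\big(G(\mathcal B)\cup[S_1]\cup\dots\cup[S_m]\big)\subseteq S.\tag{$\dagger$}$$
The *initial position* consists of $\rho_0$ and the set of all patterns over $M$ that are not in $\Phi$.

Intuitively, $S$ lists the patterns that are allowed to hold in the part of the tiling that answers $\rho$. We identify positions that differ only by a renaming of elements outside $M$. The *elimination procedure* starts with all positions and repeatedly deletes a position from which no move leads exclusively to remaining positions.

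**Lemma 3.** *The initial position survives iff some tiling with core $\mathcal M$ has a union $\mathcal J$ with $\mathcal J\not\models\varphi$.*

*Proof.* For a node $v$ of a tiling, write $\rho_v$ for the request it answers, $\mathcal B_v$ for its tile, and $P_v$ for $P_{\rho_v}$.

(⇐) Put $S_v=\mathsf{pat}_{P_v}(G(\mathcal J))$. Consider the graph $G(\mathcal B_v)\cup\bigcup_w[S_w]$, where $w$ ranges over the children of $v$. Map its fresh elements to the elements that witness the respective patterns in $G(\mathcal J)$, and fix all other elements. This turns each edge into a path in $G(\mathcal J)$, so $(\dagger)$ holds at $v$. Hence no position $(\rho_v,S_v)$ is ever deleted. At the root, $S_v$ is disjoint from $\Phi$, so the move used there is also a move from the initial position.

(⇒) Starting from the initial position, keep choosing moves into surviving positions, renaming new elements apart. This gives a tiling with a position $(\rho_v,S_v)$ at each node $v$. Let $H_v^j$ be the union of the graphs $G(\mathcal B_u)$ over all nodes $u$ in the subtree of $v$ at distance less than $j$ from $v$. We prove by induction on $j$ that
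$$\mathsf{pat}_{P_v}(H^j_v)\subseteq S_v\quad\text{for all } v.$$

No pattern holds in the empty graph $H_v^0$. Next, $H_v^{j+1}=G(\mathcal B_v)\cup\bigcup_wH_w^j$, where $w$ ranges over the children of $v$. An element of $H_w^j$ outside $P_w$ is new at some node in the subtree of $w$, so it occurs nowhere outside this subtree. We can therefore use Lemma 2 and the induction hypothesis to replace each $H_w^j$ by $[S_w]$, one child at a time, without losing any pattern over $P_v$. Then $(\dagger)$ completes the step.

A pattern that holds in $G(\mathcal J)$ needs only finitely many edges, so it holds in $H_v^j$ for the root $v$ and some $j$. By the choice of the initial position, no member of $\Phi$ does. ∎

By Theorem 1 and Lemma 3, $\mathcal K\not\models\varphi$ iff the initial position survives for some core. Let us estimate the cost of testing this.

Since $|P_\rho|\le2N+1$ and $\ell\le2n$, there are at most
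$$\big((2N+1+\ell)\,|Q|\big)^{2\ell}=2^{O(n^3)}$$
patterns over $P_\rho$. A tile raises at most $nN$ requests. Hence, up to renaming, each core, position and move is described by $2^{O(n^3)}$ bits, and all of them can be enumerated in doubly exponential time. The conditions on cores and tiles are checked by inspection. Condition $(\dagger)$ is checked in exponential time, by trying all patterns and all assignments of their at most $\ell$ variables. Two positions are compared by trying all of the at most $(N+1)!$ renamings. Every round of elimination deletes a position, so running the procedure for all cores takes doubly exponential time.

For the lower bound, PRPQ entailment is 2ExpTime-hard already over $\mathcal{ALC}$ KBs [Calvanese et al., 2014], and $\mathcal{ALC}$ is contained in both logics. We have thus proved the theorem of Gogacz et al. [2019].

**Theorem 2.** *For both $\mathcal{SIQ}^-$ and $\mathcal{SOQ}$, with numbers coded in binary, deciding whether a given KB entails a given PRPQ is 2ExpTime-complete.*

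## 5 Outlook

The proof never uses that $k=1$ in CIs $A\sqsubseteq(\geqslant k\; r^-\; B)$ with $r$ transitive. The upper bound for $\mathcal{SIQ}^-$ therefore persists when such CIs are allowed for all $k$. We have not revisited the separate results of Gogacz et al. [2019] on finite entailment and on instance queries. Our tilings may unfold a finite cycle of a transitive role into an infinite chain, and it would be interesting to find an equally simple condition on tiles that captures finite counter-models.
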